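\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[K-stability and Okounkov barycenters]{On K-stability and the barycenters of Okounkov bodies of $\mathbb{Q}$-Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dlog}{\operatorname{dlog}}

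\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujita proved that the barycenter of an anticanonical Okounkov body of a K-semistable $\Q$-Fano variety has first coordinate at most one. We show that the whole barycenter is lexicographically at most $(1,\dots,1)$. This is optimal: every positive rational vector satisfying the inequality is the initial segment of such a barycenter for some K-polystable $\Q$-Fano variety. We also prove a converse. If equality holds in the first $k$ coordinates, then K-semistability of the whole variety is equivalent to the inequality for the next coordinate, tested on the divisors over the $k$-th member of the flag. No group action is assumed. For $k=0$ this is the Fujita--Li criterion. For $k=n$ it says that any $\Q$-Fano $n$-fold having one Okounkov body with barycenter $(1,\dots,1)$ is K-semistable.
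\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a $\Q$-Fano variety of dimension $n$, so that $X$ is projective and klt and $-K_X$ is ample. An admissible flag $X=Z_0\supset Z_1\supset\dots\supset Z_n$ in the sense of \cite{LM} defines an Okounkov body $\Delta(-K_X)\subset\R^n$. Let $(b_1,\dots,b_n)$ be its barycenter. In his paper on divisorial stability \cite{Fuj16}, Fujita proved that K-semistability of $X$ implies $b_1\leq 1$, and that for toric $X$ these inequalities characterize K-semistability. He also considered the remaining coordinates, and showed by an example with barycenter $(5/6,7/6,7/6)$ that they may exceed one \cite[Section 7]{Fuj16}.

The statement on $b_1$ has since become the valuative criterion of Fujita and Li \cite{Fuj19,Li}: $X$ is K-semistable if and only if $S(G)\leq A_X(G)$ for all prime divisors $G$ over $X$. In this paper we treat all the coordinates. Our first result determines what K-semistability imposes on them. We write $\one=(1,\dots,1)$.

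\begin{thm}[{see Corollary \ref{lex_cor} and Theorem \ref{range_thm}}]\label{introlex_thm}\
\begin{enumerate}
\item If $X$ is K-semistable, then $(b_1,\dots,b_n)\lex\one$ for every admissible flag. That is, the first coordinate which differs from one is smaller than one.
\item Conversely, let $k\geq 1$ and let $b\in\Q_{>0}^k$ satisfy $b\lex\one$. Then there are a K-polystable $\Q$-Fano variety $X$ and an admissible flag on $X$ with $(b_1,\dots,b_k)=b$.
\end{enumerate}
\end{thm}

The varieties in (2) carry (singular) K\"ahler--Einstein metrics by \cite{LXZ}.

Our main result says that, as long as equality holds, the next coordinate decides K-semistability of $X$. To state it we allow partial flags on birational models.

\begin{definition}[{see Section \ref{flag_section}}]
A \emph{flag of length $k$ over $X$} is a chain $Y=Z_0\supset\dots\supset Z_k$ of smooth subvarieties, with $Z_i$ of codimension $i$, in a projective resolution $Y\to X$. It has a log discrepancy vector $a\in\Q^k$ and a barycenter $b\in\R^k$. For flags coming from admissible flags on $X$ we have $a=\one$. The flag is \emph{$\lambda$-balanced} if $\lambda b=a$, and \emph{balanced} if $b=a$. A prime divisor $F$ over $Z_k$ prolongs the flag by one step, and gives further coordinates $a(F)$ and $b(F)$.
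\end{definition}

Let $\delta(X)$ be the stability threshold of \cite{FO,BJ}.

\begin{thm}[{see Theorems \ref{nec_thm} and \ref{suff_thm}}]\label{intromain_thm}
Let $X$ be a $\Q$-Fano variety and let $0<\lambda\leq 1$. Fix one $\lambda$-balanced flag over $X$, of any length $0\leq k\leq n$. Then the following are equivalent:
\begin{enumerate}
\item $\delta(X)\geq\lambda$.
\item $\lambda b(F)\leq a(F)$ for every prime divisor $F$ over $Z_k$.
\end{enumerate}
In particular, if the flag is balanced, then $X$ is K-semistable if and only if $b(F)\leq a(F)$ for every prime divisor $F$ over $Z_k$.
\end{thm}

For $k=0$ the last assertion is the Fujita--Li criterion, which we use as an input. For $k=1$ it settles the borderline case of divisorial stability: if Fujita's invariant $\eta(D)$ vanishes for a prime divisor $D$, then K-semistability of $X$ can be tested on $D$ alone. Each further equality lowers the dimension of the test by one. The next theorem says where this process stops.

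\begin{thm}[{see Theorem \ref{deg_thm}}]\label{introdeg_thm}
Let $X$ be K-semistable, let $X^{\mathrm{ps}}$ be its K-polystable degeneration, and let $\rho$ be the dimension of a maximal torus of $\Aut(X^{\mathrm{ps}})$. Every balanced flag over $X$ has length at most $\rho$, and extends to a balanced flag of length $\rho$. Every balanced flag of length $\rho$ degenerates $X$ to $X^{\mathrm{ps}}$.
\end{thm}

For $k=n$ condition (2) of Theorem \ref{intromain_thm} is empty. Thus the sufficiency of the barycenter condition for toric varieties \cite{WZ,BB}, used in \cite[Theorem 1.2]{Fuj16}, does not need the toric hypothesis.

\begin{corollary}[{see Corollary \ref{toric_cor}}]
Let $X$ be any $\Q$-Fano variety. If some Okounkov body $\Delta(-K_X)$ has barycenter $\one$, then $X$ is K-semistable. In this case $X$ is K-polystable if and only if it is toric.
\end{corollary}

\begin{remark}
The closest earlier work is the method of Abban and Zhuang \cite{AZ}; see \cite{Fuj23} for its formulation by barycenters. It bounds the \emph{local} stability threshold from below at points lying on the flag, so in general one needs flags through all points of $X$. Miao and Wang \cite{MW} and Wang \cite{Wang} obtain global conclusions from refinements by divisors which come from a torus action. For torus actions of complexity one, a reduction to a curve is due to Ilten and S\"u\ss\ \cite{IS}. Theorem \ref{intromain_thm} uses one flag, with no group action and no plt hypothesis, and it also controls the valuations whose centers miss the flag. The passage from the flag to all of $X$ is a form of the Koll\'ar--Shokurov connectedness principle. Vanishing and connectedness arguments were applied to destabilizing centers by Zhuang \cite{Zhu21}.
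\end{remark}

One cannot ask for $n=k$ in Theorem \ref{introlex_thm} (2): for every $n\geq 2$ some positive rational vectors $b\lex\one$ are not the full barycenter for any $\Q$-Fano $n$-fold (Proposition \ref{whole_prop}). Near $\one$, the dimension $n=k+1$ suffices. Our examples are in general singular, and we do not determine the range for smooth or for K-stable varieties.

In Section \ref{prelim_section} we fix the notation for flags. Section \ref{lex_section} contains the necessary condition. In Section \ref{ext_section} we prove a global inversion of adjunction along a flag, and in Section \ref{suff_section} we deduce the sufficient condition. Section \ref{deg_section} treats the degenerations defined by balanced flags. The examples for Theorem \ref{introlex_thm} (2) are constructed in Section \ref{range_section}.

We work over $\C$, and varieties are irreducible. For a $\Q$-divisor $B$ on a smooth variety $V$, not necessarily effective, the pair $(V,B)$ is \emph{sub-lc} if $\ord_F B\leq A_V(F)$ for all prime divisors $F$ over $V$. Here $A_V$ is the log discrepancy.

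\section{Preliminaries}\label{prelim_section}

Until the end of Section \ref{deg_section}, $X$ is a $\Q$-Fano variety of dimension $n$. We put $R_m:=H^0(X,-mK_X)$ and $R:=\bigoplus_mR_m$, where $m$ is always sufficiently divisible.

\subsection{K-stability}

For a prime divisor $G$ over $X$ we set
\[
S(G):=\frac{1}{(-K_X)^n}\int_0^\infty\vol(-K_X-xG)\,dx,\qquad \beta(G):=A_X(G)-S(G),
\]
and $\delta(X):=\inf_G A_X(G)/S(G)$. The functions $A_X$, $S$ and $\beta$ extend homogeneously to divisorial valuations. For a prime divisor $D\subset X$, the invariant $\eta(D)$ of \cite{Fuj16} equals $(-K_X)^n\beta(D)$. We use the following known results.

\begin{thm}\label{known_thm}\
\begin{enumerate}
\item {\rm(\cite{Fuj19,Li})} $X$ is K-semistable if and only if $\delta(X)\geq1$. A nontrivial special test configuration is determined by a divisorial valuation $v$, and its Donaldson--Futaki invariant is a positive multiple of $\beta(v)$.
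\item {\rm(\cite[Theorem 4.1]{BX}, \cite[Lemma 3.1]{LWX})} If $X$ is K-semistable and $\beta(G)=0$, then the Rees algebra of the filtration of $R$ by $\ord_G$ defines a special test configuration. Its central fiber is a K-semistable $\Q$-Fano variety.
\item {\rm(\cite{LWX})} A K-semistable $X$ has a unique K-polystable degeneration $X^{\mathrm{ps}}$. It does not change if $X$ is replaced by a central fiber as in {\rm(2)}.
\item {\rm(\cite[Theorem 1.4]{LWX})} Let a torus $T$ act on a K-semistable $X$. If every $T$-equivariant special test configuration with zero Donaldson--Futaki invariant is a product, then $X$ is K-polystable.
\item {\rm(\cite[Corollary 4.14]{Zhu21})} Let a reductive group act on $X$. If $\beta(G)>0$ for all invariant prime divisors $G$ over $X$, then $X$ is K-polystable.
\end{enumerate}
\end{thm}

\subsection{On flags and Okounkov bodies}\label{flag_section}

Let $\sigma\colon Y\to X$ be a projective resolution, and put $L:=-\sigma^*K_X$. Let
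\[
Y=Z_0\supset Z_1\supset\dots\supset Z_k=:Z
\]
be a flag of length $k$ over $X$. For a $\Q$-divisor $D$ on $Y$ define $D^{(0)}:=D$ and
\[
\nu_i(D):=\ord_{Z_i}D^{(i-1)},\qquad D^{(i)}:=\bigl(D^{(i-1)}-\nu_i(D)Z_i\bigr)|_{Z_i}.
\]
The vector $\nu(D):=(\nu_1(D),\dots,\nu_k(D))$ and the $\Q$-divisor $D^{(k)}$ are linear in $D$. The value of $\nu$ on a section or a rational function is its value on the associated divisor. This gives a valuation with values in $\Z^k$, ordered lexicographically.

Complete the flag to a flag of length $n$, with valuation $\hat\nu$. The Okounkov body $\Delta\subset\R^n_{\geq0}$ is the closure of $\{\hat\nu(D)\mid 0\leq D\sim_\Q L\}$. It is a convex body, and it contains $0$ because $L$ is semiample.

\begin{definition}
We set $a:=\one+\nu(K_{Y/X})\in\Q^k$. We let $b\in\R^k$ consist of the first $k$ coordinates of the barycenter of $\Delta$.
\end{definition}

An admissible flag on $X$ becomes a flag over $X$ after blowups away from its closed point. This does not change the Okounkov body, and gives $a=\one$.

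A basis $s_1,\dots,s_{h}$ of $R_m$ is \emph{adapted} if the values $\hat\nu(s_j)$ are distinct. The \emph{basis type divisor} of a basis is $\frac{1}{mh}\sum_j\DIV(\sigma^*s_j)\sim_\Q L$. We recall three standard facts.
\begin{itemize}
\item[(O1)] If $B_m$ is the basis type divisor of an adapted basis of $R_m$, then $\hat\nu(B_m)$ tends to the barycenter of $\Delta$ \cite[Section 2]{BJ}. Hence $b$ can be computed from any bases compatible with the filtration by $\nu$, and is independent of the completion.
\item[(O2)] Given $G$ over $X$, there are adapted bases which are also compatible with the filtration by $\ord_G$ \cite[Lemma 3.1]{AZ}. For those, $\ord_GB_m\to S(G)$ \cite{BJ}.
\item[(O3)] For every $\varepsilon>0$ there is $p$ such that, for $l\gg0$, the monomials of degree $l$ in an adapted basis of $R_p$ take at least $(1-\varepsilon)\dim R_{pl}$ distinct values under $\hat\nu$ \cite[Proposition 3.1]{LM}.
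\end{itemize}

Let $k<n$ and let $F$ be a prime divisor over $Z$. Take a sequence of blowups $Z'\to Z$ along smooth centers such that $F$ is a smooth divisor on $Z'$, and a full flag on $Z'$ starting with $F$. Let $\hat\nu_F(D)\in\Q^n$ be $\nu(D)$ followed by the valuation vector of the pullback of $D^{(k)}$ to $Z'$. Its $(k+1)$-th coordinate is $\ord_FD^{(k)}$. Define $\Delta_F$ from $\hat\nu_F$ as above.

\begin{definition}
We set $a(F):=A_Z(F)+\ord_F K_{Y/X}^{(k)}$. We let $b(F)$ be the $(k+1)$-th coordinate of the barycenter of $\Delta_F$.
\end{definition}

For $k=0$ we have $a(F)=A_X(F)$ and $b(F)=S(F)$. In general, blowing up the same centers in $Y$ gives $\pi\colon Y'\to Y$, which is an isomorphism over the generic point of $Z$. The strict transforms of the $Z_i$, followed by $F$, form a flag of length $k+1$ over $X$. We call it an \emph{extension by $F$}. Let $a'$ and $b'$ be its vectors, and let $\hat\nu'$ be the valuation of the full flag on $Y'$.

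\begin{lemma}\label{model_lem}
The maps $\hat\nu'\circ\pi^*$ and $\hat\nu_F$ differ by a unipotent integral linear transformation. In particular, {\rm(O1)--(O3)} hold for $\hat\nu_F$. Moreover, there is $e\in\Z^k$ with
\[
a'=\bigl(a,\ a(F)+\langle a,e\rangle\bigr),\qquad b'=\bigl(b,\ b(F)+\langle b,e\rangle\bigr).
\]
Thus $a'_{k+1}-\lambda b'_{k+1}=a(F)-\lambda b(F)$ if the original flag is $\lambda$-balanced.
\end{lemma}

\begin{proof}
Let $q\in Z$ be the image of the closed point of the flag on $Y'$. Take local coordinates at $q$ with $Z_i=\{z_1=\dots=z_i=0\}$ for $i\leq k$. Let $D$ be an integral divisor and put $\alpha:=\nu(D)$. A local equation of $D$ has the form $z_1^{\alpha_1}\cdots z_k^{\alpha_k}f$, where the successive restrictions of $f$ to $Z_1,\dots,Z_k$ are defined and nonzero. The last restriction is a local equation of $D^{(k)}$. Therefore
\[
\hat\nu'(\pi^*D)=\hat\nu_F(D)+\sum_{i=1}^k\alpha_i\bigl(\hat\nu'(z_i)-\mathbf e_i\bigr),
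\]
where $\mathbf e_i$ is the $i$-th unit vector. The first $k$ entries of $\hat\nu'(z_i)-\mathbf e_i$ vanish. This proves the first assertion and the formula for $b'$, with $e_i:=\hat\nu'_{k+1}(z_i)$.

Put $\omega:=\dlog z_1\wedge\dots\wedge\dlog z_k\wedge dz_{k+1}\wedge\dots\wedge dz_n$. Over a neighborhood of $q$ we have $K_{Y'/Y}=\DIV_{Y'}\omega+\DIV_{Y'}(z_1\cdots z_k)$. Taking $k$ successive residues shows that $\hat\nu'(\DIV_{Y'}\omega)$ begins with $(-1,\dots,-1,A_Z(F)-1)$. Hence $\hat\nu'(K_{Y'/Y})$ begins with $(0,\dots,0,A_Z(F)-1+\langle\one,e\rangle)$. Adding $\hat\nu'(\pi^*K_{Y/X})$ gives the formula for $a'$.
\end{proof}

\begin{lemma}\label{interior_lem}
Let $\alpha$ be a rational interior point of $\Delta$. Then $\alpha=\hat\nu(D)$ for some effective $D\sim_\Q L$. Also $\alpha=\hat\nu(N)$ for some effective $\Q$-divisor $N$ such that $L-N$ is ample. The same holds for $\Delta_F$.
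\end{lemma}

\begin{proof}
The points $\hat\nu(D)$ are rational, dense in $\Delta$, and closed under rational convex combinations. This gives the first assertion. Write $L\sim_\Q A_0+N_0$ with $A_0$ ample and $N_0\geq0$. For small rational $\varepsilon>0$, the point $(\alpha-\varepsilon\hat\nu(N_0))/(1-\varepsilon)$ is interior, hence equal to some $\hat\nu(D)$. Take $N:=(1-\varepsilon)D+\varepsilon N_0$.
\end{proof}

\section{On the lexicographic inequality}\label{lex_section}

\begin{thm}\label{nec_thm}
Assume that $\delta(X)\geq\lambda>0$. For every $\lambda$-balanced flag of length $k$ and every prime divisor $F$ over $Z_k$, we have $\lambda b(F)\leq a(F)$.
\end{thm}

\begin{proof}
We use induction on $k$. The case $k=0$ is the definition of $\delta(X)$. Let $k\geq1$. By Lemma \ref{model_lem} we may assume that $F=Z_{k+1}$ is a member of a full flag on $Y$. We must show that $\lambda b_{k+1}\leq a_{k+1}$.

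Take regular parameters $y_1,y_2$ of $Z_{k-1}$ at the generic point of $Z_{k+1}$, with $Z_k=\{y_1=0\}$. For $N\in\Z_{>0}$, let $F_N$ be the divisor over $Z_{k-1}$ given by the monomial valuation with weights $(N,1)$. Its log discrepancy is $N+1$. Put $w_N(D):=\ord_{F_N}D^{(k-1)}$. Then
\begin{align}
w_N(D)&\geq N\nu_k(D)&&\text{for all $D\geq0$ and all $N$},\label{w1}\\
w_N(D)&=N\nu_k(D)+\nu_{k+1}(D)&&\text{for fixed $D$ and $N\gg0$}.\label{w2}
\end{align}
Applying \eqref{w2} to $K_{Y/X}$ gives $a(F_N)=Na_k+a_{k+1}$ for $N\gg0$.

Fix $\varepsilon>0$, and take $p$ and an adapted basis of $R_p$ as in (O3). Fix $N$ so large that \eqref{w2} holds for $K_{Y/X}$ and for the members of this basis. It then holds for all monomials in the basis. For $l\gg0$, choose one monomial of degree $l$ for each value which these monomials take. Complete them to an adapted basis of $R_{pl}$, with basis type divisor $B_{pl}$. We use \eqref{w2} for the monomials and \eqref{w1} for the other members, and obtain
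\[
w_N(B_{pl})\geq N\nu_k(B_{pl})+\nu_{k+1}(B_{pl})-C\varepsilon.
\]
Here $C$ is the maximum of the $(k+1)$-th coordinate on $\Delta$.

Our basis induces a basis of each graded piece of $R_{pl}$ for the filtration by $(\nu_1,\dots,\nu_{k-1})$. These pieces are linear series on $Z_{k-1}$. On each of them, the sum of $\ord_{F_N}$ over a basis is maximal for bases compatible with $\ord_{F_N}$. So (O1) for $\hat\nu_{F_N}$ gives $\limsup_lw_N(B_{pl})\leq b(F_N)$. By the induction hypothesis,
\[
\lambda(Nb_k+b_{k+1}-C\varepsilon)\leq\lambda b(F_N)\leq a(F_N)=Na_k+a_{k+1}.
\]
The terms containing $N$ cancel, since $\lambda b_k=a_k$. Now let $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{lex_cor}
If $\delta(X)\geq\lambda>0$, then $\lambda b\lex a$ for every flag over $X$. In particular, $b\lex a$ if $X$ is K-semistable.
\end{corollary}

\begin{proof}
If $j$ is the first index with $\lambda b_j\neq a_j$, apply Theorem \ref{nec_thm} to $Z_0\supset\dots\supset Z_{j-1}$ and $F=Z_j$.
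\end{proof}

\section{On inversion of adjunction along flags}\label{ext_section}

The following lemma is the usual extension argument based on the Kawamata--Viehweg vanishing theorem (cf.\ \cite[Section 9.5]{Laz}). An analytic counterpart of its iteration along a full flag is due to He, Testorf and Wang \cite[Theorem B$'$]{HTW}.

\begin{lemma}\label{lift_lem}
Let $V$ be a smooth projective variety, $W\subset V$ a smooth prime divisor, and $M$ a Cartier divisor on $V$. Let $D=\alpha W+D'$, where $\alpha\in\Z_{>0}$ and $D'$ is an effective $\Q$-divisor not containing $W$. Assume that $M-D$ is ample. Let $\Gamma_W\in\bigl|K_W+(M-\alpha W)|_W\bigr|$ be such that $(W,D'|_W-\Gamma_W)$ is sub-lc.

Then there is $\Gamma=(\alpha-1)W+\Gamma'\in|K_V+M|$ with $\Gamma'|_W=\Gamma_W$ such that $(V,D-\Gamma)$ is sub-lc everywhere.
\end{lemma}

If $W$ is a point, then $\Gamma_W=0$ and the condition on it is empty.

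\begin{proof}
Let $\mu\colon V'\to V$ be a log resolution of $W+D'$ which is an isomorphism over the generic point of $W$. Let $W'$ be the strict transform of $W$. Choose a rational $c<1$ so close to $1$ that $M-\alpha W-cD'$ is ample and that $\lfloor cd\rfloor\geq d-1$ for every coefficient $d$ of $\mu^*D'$. Put
\[
P:=\mu^*(M-\alpha W)-\lfloor c\mu^*D'\rfloor.
\]
The Kawamata--Viehweg theorem gives $H^1(V',K_{V'}+P)=0$. Hence the restriction
\[
H^0(V',K_{V'}+W'+P)\to H^0(W',K_{W'}+P|_{W'})
\]
is surjective.

We have $\mu^*\Gamma_W+K_{W'/W}\geq\lfloor c\mu^*D'\rfloor|_{W'}$. Indeed, consider a component of $\mu^*D'|_{W'}$ with coefficient $d>0$. By the sub-lc condition, the coefficient of the left side along it is an integer which is at least $d-1$, hence greater than $cd-1$. Thus $\Gamma_W$ defines a section of $K_{W'}+P|_{W'}$. We lift this section and push it forward to $V$. We get $\Gamma'\in|K_V+M-(\alpha-1)W|$ with $\Gamma'|_W=\Gamma_W$ and
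\[
\mu^*\Gamma'+K_{V'/V}+W'-\mu^*W-\lfloor c\mu^*D'\rfloor\geq0.
\]
Since $D-\Gamma=W+D'-\Gamma'$, this reads
\[
\mu^*(D-\Gamma)-K_{V'/V}\leq W'+\mu^*D'-\lfloor c\mu^*D'\rfloor.
\]
The right side has simple normal crossing support and coefficients at most one. So $(V,D-\Gamma)$ is sub-lc.
\end{proof}

\begin{proposition}\label{inv_prop}
Fix a flag of length $k$ over $X$. Let $D$ be an effective $\Q$-divisor on $Y$ such that
\begin{itemize}
\item $L-D$ is ample and $\nu(D)=a$, and
\item $\ord_FD^{(k)}\leq a(F)$ for every prime divisor $F$ over $Z$.
\end{itemize}
Then $\ord_GD\leq A_X(G)$ for every prime divisor $G$ over $X$.
\end{proposition}

\begin{proof}
Since $X$ is klt, the divisor $E:=\lceil K_{Y/X}\rceil$ is effective and $\sigma$-exceptional. Thus $|E|=\{E\}$. Put
\[
M:=E-K_Y,\qquad \tilde D:=D+E-K_{Y/X}.
\]
Then $\tilde D$ is effective, $M-\tilde D\sim_\Q L-D$ is ample, and $\alpha:=\nu(\tilde D)=\one+\nu(E)$ lies in $\Z_{>0}^k$. Define $M_0:=M$ and $M_i:=(M_{i-1}-\alpha_iZ_i)|_{Z_i}$. By induction and adjunction, $M_i-\tilde D^{(i)}\sim_\Q(L-D)|_{Z_i}$ is ample and $E^{(i)}\in|K_{Z_i}+M_i|$.

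The second hypothesis says that $(Z,\tilde D^{(k)}-E^{(k)})$ is sub-lc. Starting from $E^{(k)}$, we apply Lemma \ref{lift_lem} to $Z_i\subset Z_{i-1}$ for $i=k,\dots,1$. We obtain $\Gamma\in|K_Y+M|=|E|$ such that $(Y,\tilde D-\Gamma)$ is sub-lc. Necessarily $\Gamma=E$. Hence $(Y,D-K_{Y/X})$ is sub-lc, which is the assertion.
\end{proof}

\section{Stability along balanced flags}\label{suff_section}

\begin{thm}\label{suff_thm}
Let $0<\lambda\leq1$, and fix a $\lambda$-balanced flag of length $k$ over $X$. Assume that $\lambda b(F)\leq a(F)$ for every prime divisor $F$ over $Z=Z_k$. Then $\delta(X)\geq\lambda$. If $k\geq1$, then $\delta(X)=\lambda$.
\end{thm}

\begin{proof}
The last assertion follows from the first, since $A_X(Z_1)/S(Z_1)=a_1/b_1=\lambda$. Fix a prime divisor $G$ over $X$ and a number $0<t<\lambda S(G)$. It is enough to prove that $A_X(G)\geq t$. For this we construct a divisor $D$ as in Proposition \ref{inv_prop} with $\ord_GD\geq t$.

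Since $0\in\Delta$ and $0<\lambda\leq1$, multiplication by $\lambda$ maps the interior of $\Delta$ into itself. The same holds for each $\Delta_F$. In particular, $a=\lambda b$ is the initial segment of an interior point of $\Delta$, which we may take to be rational. By Lemma \ref{interior_lem} we can write
\[
L\sim_\Q A+N,\qquad A\text{ ample},\qquad N\geq0,\qquad\nu(N)=a.
\]
For a prime divisor $F$ over $Z$, put
\[
\tau(F):=\sup\{\ord_FB\mid0\leq B\sim_\Q A|_Z\}\in\R_{>0}.
\]
For each fixed $\Q$-divisor $B$ on $Z$, the ratio $|\ord_FB|/\tau(F)$ is bounded independently of $F$. This is because each component of $B$ lies in a member of some multiple of $A|_Z$. Choose $C_1>0$ with $\ord_FN^{(k)}\leq C_1\tau(F)$ for all $F$. Choose rational numbers $0<s<u<1/2$ such that
\[
(1-2u)\lambda S(G)>t,\qquad sC_1\leq c:=\frac{u\lambda}{3(n+2)}.
\]
None of these constants depends on $F$. We consider the set
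\[
\sD:=\{D\geq0\mid D\sim_\Q L-sA,\ \nu(D)=a,\ \ord_GD\geq t\}.
\]

\begin{claim}\label{one_claim}
The set $\sD$ is nonempty. For each prime divisor $F$ over $Z$ there is $D\in\sD$ with $\ord_FD^{(k)}\leq a(F)-c\,\tau(F)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{one_claim}]
Assume first that $k<n$, and fix $F$. Since $A$ is ample, every effective $B\sim_\Q A|_Z$ is the restriction of an effective $\tilde B\sim_\Q A$. The point $\hat\nu_F(N+\tilde B)\in\Delta_F$ begins with $(a,\ord_FN^{(k)}+\ord_FB)$. Since $\Delta_F$ is compact, there is $d\in\Delta_F-\Delta_F$ which begins with $(0,\dots,0,\tau(F))$.

Let $g$ be the barycenter of $\Delta_F$. The classical inclusion $-(\Delta_F-g)\subset n(\Delta_F-g)$ gives $\Delta_F-\Delta_F\subset(n+1)(\Delta_F-g)$. Hence $g-d/(n+1)\in\Delta_F$, and
\[
x:=\lambda\Bigl(g-\frac{d}{n+2}\Bigr)=\Bigl(a,\ \lambda b(F)-\frac{\lambda\tau(F)}{n+2},\ \dots\Bigr)
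\]
is an interior point of $\Delta_F$.

Take basis type divisors $B_m$ as in (O2), for $\hat\nu_F$ and $G$. Take rational numbers $\lambda_m\in(0,1]$ tending to $\lambda$, and an effective $H\sim_\Q L$ with $\hat\nu_F(H)=0$. Then $D_m:=\lambda_mB_m+(1-\lambda_m)H$ satisfies
\[
\hat\nu_F(D_m)\to\lambda g,\qquad\liminf_m\ord_GD_m\geq\lambda S(G).
\]
In particular $\nu(D_m)\to a$. So we can choose rational points $x_m\to x$ whose first $k$ coordinates are
\[
a+\frac{1-u-s}{u}\bigl(a-\nu(D_m)\bigr).
\]
For $m\gg0$, Lemma \ref{interior_lem} gives an effective $D'_m\sim_\Q L$ with $\hat\nu_F(D'_m)=x_m$. Put
\[
D:=(1-u-s)D_m+uD'_m+sN.
\]
Then $D\sim_\Q L-sA$ and $\nu(D)=a$. For $m\gg0$ we also have $\ord_GD\geq t$, so $D\in\sD$. As $m\to\infty$, the number $\ord_FD^{(k)}$ tends to
\[
(1-s)\lambda b(F)-3c\,\tau(F)+s\ord_FN^{(k)}\leq a(F)-2c\,\tau(F).
\]
This proves the claim for $k<n$. If $k=n$, the same construction with $\hat\nu_F$ replaced by $\nu$ and with $d=0$ shows that $\sD\neq\emptyset$.
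\end{proof}

The margin $c\,\tau(F)$ allows us to find one divisor which works for all $F$.

\begin{claim}\label{all_claim}
There is $D\in\sD$ with $\ord_FD^{(k)}\leq a(F)$ for every prime divisor $F$ over $Z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{all_claim}]
We may assume that $k<n$. Fix $D_0\in\sD$. Choose $C_2>0$ such that, for all $F$,
\[
\ord_FD_0^{(k)}\leq C_2\tau(F),\qquad A_Z(F)\leq a(F)+C_2\tau(F).
\]
Let $p$ be a positive integer such that $pD_0$ is integral. Let $V_p\subset H^0(Y,pD_0)$ be the subspace of sections with $\nu\geq_{\mathrm{lex}}pa$ and $\ord_G\geq pt$. Dividing and restricting along the flag gives a linear map $V_p\to H^0(Z,pD_0^{(k)})$. Its kernel consists of the sections with $\nu>_{\mathrm{lex}}pa$. Let $\mathfrak a_p\subset\sO_Z$ be the base ideal of its image. These ideals are nonzero and form a graded sequence. Every member of $\sD$ comes from some $V_p$, so Claim \ref{one_claim} gives
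\[
\inf_p\frac{\ord_F\mathfrak a_p}{p}\leq a(F)-c\,\tau(F)\qquad\text{for all }F.
\]

Fix an integer $q\geq2C_2/c$ with $qD_0$ integral. Fix a sufficiently divisible $p$ such that $\mathfrak b:=\mathcal J(\mathfrak a_p^{q/p})$ is the asymptotic multiplier ideal of level $q$. Subadditivity gives $\mathfrak a_{ql}\subset\mathfrak b^l$ for all $l\geq1$ \cite[Sections 11.1 and 11.2]{Laz}. Together with the definition of the multiplier ideal, this yields
\[
\frac qp\ord_F\mathfrak a_p-A_Z(F)<\ord_F\mathfrak b\leq q\bigl(a(F)-c\,\tau(F)\bigr).
\]
Put $y:=\ord_F(\mathfrak a_p)/p$. Since $y\leq\ord_FD_0^{(k)}\leq C_2\tau(F)$, we get
\[
\Bigl(1+\frac1q\Bigr)y<\Bigl(1+\frac1q\Bigr)a(F)-\Bigl(c-\frac{2C_2}{q}\Bigr)\tau(F).
\]
Thus $\ord_F(\mathfrak a_p)/p<a(F)$ for all $F$, with one and the same $p$.

Let $D$ be $1/p$ times the divisor of a general section in $V_p$. Then $D\in\sD$. Bertini's theorem, applied on a log resolution of $\mathfrak a_p$ and $K^{(k)}_{Y/X}$, shows that $(Z,D^{(k)}-K^{(k)}_{Y/X})$ is sub-lc.
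\end{proof}

For $D$ as in Claim \ref{all_claim}, the class $L-D\sim_\Q sA$ is ample. Proposition \ref{inv_prop} gives $A_X(G)\geq\ord_GD\geq t$. This completes the proof of Theorem \ref{suff_thm}.
\end{proof}

Theorem \ref{intromain_thm} follows from Theorems \ref{nec_thm}, \ref{suff_thm} and \ref{known_thm} (1). We illustrate it on one of the K-unstable families in \cite[Theorem 1.4]{Fuj16}.

\begin{example}
Let $Q\subset\pr^4$ be a smooth quadric. Let $X$ be the blowup of $Q$ along a smooth curve $C$ of bidegree $(2,2)$ in a smooth hyperplane section. This is a member of the Mori--Mukai family No.\ 23 of Picard number two. Let $Z_1\simeq\pr^1\times\pr^1$ be the strict transform of the hyperplane section, and put $h:=\sO(1,1)$.

Let $H$ be the hyperplane class and $E$ the exceptional divisor. Then $-K_X-xZ_1\sim_\Q(3-x)H+(x-1)E$. This class is ample for $0\leq x<1$, and has fixed part $(x-1)E$ for $1\leq x\leq3$. So, for rational $x$, the divisors $D^{(1)}$ with $0\leq D\sim_\Q-K_X$ and $\nu_1(D)=x$ form the system
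\[
\max\{x-1,0\}\,C+|p(x)h|_\Q,\qquad p(x):=\min\{1+x,3-x\}.
\]
The first coordinate on the Okounkov body has density $p(x)^2/5$ on $[0,3]$. The means of $x$, of $\max\{x-1,0\}$ and of $p(x)$ are $13/12$, $4/15$ and $31/20$. In particular $b_1=13/12$. Now $C$ is smooth, and $Z_1$ is K-semistable with $-K_{Z_1}\sim2h$. Hence
\[
b(F)=\frac4{15}\ord_FC+\frac{31}{40}S_{Z_1}(F)\leq\frac{25}{24}A_{Z_1}(F)<\frac{13}{12}\,a(F)
\]
for every $F$ over $Z_1$. Theorem \ref{suff_thm} gives $\delta(X)=12/13$, with no estimate at the points outside $Z_1$.
\end{example}

\section{On the degenerations defined by balanced flags}\label{deg_section}

For a nonzero rational $n$-form $\omega$ on $X$, we identify $R_m$ with
\[
R_m(X,\omega):=\{f\in\C(X)\mid f\omega^{-m}\in H^0(X,-mK_X)\}.
\]
Let $v$ be a divisorial valuation along whose divisor $\omega$ has a simple pole. The section $f\omega^{-m}$ vanishes to order $v(f)+mA_X(v)$ along $v$. Therefore
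\begin{equation}\label{beta_eq}
\beta(v)=-\lim_{m\to\infty}\frac{1}{m\dim R_m}\sum_jv(f_j),
\end{equation}
where $\{f_j\}$ is a basis of $R_m(X,\omega)$ compatible with $v$.

\begin{lemma}\label{step_lem}
Let $X$ be K-semistable and let $\beta(G)=0$. Let $z$ be a uniformizer of $\ord_G$, and let $\omega$ have a simple pole along $G$. For $f\in\C(X)^*$ with $\ord_Gf=j$, put
\[
\ini(f):=u^j\,(f/z^j)|_G\in\C(G)(u).
\]
Then the central fiber $X_1$ in Theorem \ref{known_thm} {\rm(2)} has function field $\C(G)(u)$. For $\omega_1:=\dlog u\wedge\operatorname{Res}_G\omega$, the space $R_m(X_1,\omega_1)$ is spanned by the $\ini(f)$ with $f\in R_m(X,\omega)\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\sX\to\A^1_t$ be the test configuration. The valuation $\ord_{X_1}$ on $\C(X)(t)$ is the Gauss extension of $\ord_G$ with $t\mapsto1$ \cite[Section 4]{BHJ}. Its residue field is $\C(G)(u)$, where $u$ is the class of $z/t$. The form $\Omega:=\dlog t\wedge\omega$ has a simple pole along $X_1$, with residue $\pm\omega_1$.

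Take $f\in R_m(X,\omega)$ with $\ord_Gf=j$. The rational section $t^{-j}f\,\Omega^{-m}$ of $-m(K_\sX+X_1)$ is regular outside $X_1$ and has order zero along $X_1$. Hence it is regular. Since $X_1$ is a normal Cartier divisor, the section restricts by adjunction to the section $\pm\ini(f)\omega_1^{-m}$ of $-mK_{X_1}$. The $\ini(f)$ span a space of dimension $h^0(X,-mK_X)$, and this equals $h^0(X_1,-mK_{X_1})$ by flatness.
\end{proof}

\begin{thm}\label{deg_thm}
Let $X$ be K-semistable, and fix a balanced flag of length $k$ over $X$, with valuation $\nu$. Let $\rho$ be the dimension of a maximal torus of $\Aut(X^{\mathrm{ps}})$.
\begin{enumerate}
\item The ring $\gr_\nu R$ is finitely generated. The variety $X_k:=\Proj\gr_\nu R$ is a K-semistable $\Q$-Fano variety with a faithful action of $T:=\G_m^k$, and $X_k^{\mathrm{ps}}\simeq X^{\mathrm{ps}}$.
\item If $b(F)<a(F)$ for every prime divisor $F$ over $Z_k$, then $X_k\simeq X^{\mathrm{ps}}$ and $k=\rho$.
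\item We have $k\leq\rho$, and the flag extends to a balanced flag of length $\rho$. If $k=\rho$, then $X_k\simeq X^{\mathrm{ps}}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Complete the flag, and take local coordinates at $Z_n$ with $Z_i=\{z_1=\dots=z_i=0\}$. Put $\omega:=\dlog z_1\wedge\dots\wedge\dlog z_n$. The $i$-th coordinate of the valuation vector of the section $f\omega^{-m}$ is $\nu_i(f)+ma_i$. So the mean of $\nu_i(f)/m$ over an adapted basis of $R_m(X,\omega)$ tends to $b_i-a_i$.

For $0\leq j\leq n$, let $K_j:=\C(Z_j)(u_1,\dots,u_j)$ and
\[
\omega_j:=\dlog u_1\wedge\dots\wedge\dlog u_j\wedge\dlog z_{j+1}\wedge\dots\wedge\dlog z_n.
\]
For $f\in\C(X)^*$ with $\alpha=(\nu_1(f),\dots,\nu_j(f))$, put $\ini_j(f):=u^\alpha(f/z^\alpha)|_{Z_j}\in K_j$, the restriction being taken step by step. We show by induction on $j\leq k$ that there is a K-semistable $\Q$-Fano variety $X_j$ with function field $K_j$ and with $X_j^{\mathrm{ps}}\simeq X^{\mathrm{ps}}$, such that $R_m(X_j,\omega_j)$ is spanned by the $\ini_j(f)$ for $f\in R_m(X,\omega)\setminus\{0\}$. We start with $X_0:=X$.

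Suppose that $X_j$ is constructed and that $j<n$. For $\xi\in\Q^j$, consider the divisorial valuation of $K_j$ given by
\[
v_\xi\Bigl(\sum_\alpha f_\alpha u^\alpha\Bigr):=\min_\alpha\bigl\{\ord_{Z_{j+1}}f_\alpha+\langle\xi,\alpha\rangle\bigr\}\qquad(f_\alpha\in\C(Z_j)).
\]
It is monomial in $u_1,\dots,u_j,z_{j+1}$, so $\omega_j$ has a simple pole along it. The image under $\ini_j$ of an adapted basis is compatible with $v_\xi$. Thus \eqref{beta_eq} on $X_j$ gives
\begin{equation}\label{twist_eq}
\beta(v_\xi)=a_{j+1}-b_{j+1}+\sum_{i\leq j}\xi_i(a_i-b_i)=a_{j+1}-b_{j+1}.
\end{equation}
If $j<k$, this vanishes. Lemma \ref{step_lem}, applied to $X_j$, $v_0$, $z_{j+1}$ and $\omega_j$, then produces $X_{j+1}$.

The anticanonical ring of $X_k$ is $\gr_\nu R$. Its $\Z^k$-grading gives the action of $T$, which scales the $u_i$ and is therefore faithful.

(2) Let $v$ be a $T$-invariant divisorial valuation on $X_k$. Its restriction to $\C(X_k)^T=\C(Z_k)$ is trivial or divisorial, and $v$ is a monomial extension of this restriction \cite[Section 4]{BHJ}. Suppose that the restriction is nontrivial. After rescaling it equals $\ord_F$ for some $F$ over $Z_k$. Run the construction in (1) on an extension of the flag by $F$. This changes neither $X_k$ nor the identification of $\C(X_k)^T$ with $\C(Z_k)$. Then $v=v_\xi$ for some $\xi$. By \eqref{twist_eq} and Lemma \ref{model_lem},
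\[
\beta(v)=a(F)-b(F)>0.
\]
Hence every $T$-invariant divisorial valuation with $\beta=0$ is trivial on $\C(Z_k)$, and so is a weight valuation of $T$. By Theorem \ref{known_thm} (1) and (4), $X_k$ is K-polystable. Thus $X_k\simeq X^{\mathrm{ps}}$.

A torus in $\Aut(X_k)$ strictly containing $T$ would have a one-parameter subgroup acting nontrivially on $\C(Z_k)$. Its weight valuation would be $T$-invariant, would be nontrivial on $\C(Z_k)$, and would have $\beta=0$. This is impossible, so $k=\rho$.

(3) By Theorem \ref{nec_thm}, either the hypothesis of (2) holds, or $b(F)=a(F)$ for some $F$. In the second case an extension by $F$ is balanced, by Lemma \ref{model_lem}. After at most $n-k$ such extensions the hypothesis of (2) holds, and the length is then $\rho$. If $k=\rho$, no extension can have occurred.
\end{proof}

\begin{corollary}\label{toric_cor}
Let $X$ be a $\Q$-Fano variety with a balanced flag of length $n$ over it. Then $X$ is K-semistable, and $X^{\mathrm{ps}}$ is the toric $\Q$-Fano variety with anticanonical polytope $\Delta-a$. Moreover, $X$ is K-polystable if and only if it is toric.
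\end{corollary}

\begin{proof}
Theorem \ref{suff_thm} shows that $X$ is K-semistable. By Theorem \ref{deg_thm} and its proof, $X^{\mathrm{ps}}\simeq X_n$ is toric, and $R_m(X_n,\omega_n)$ is spanned by the monomials $u^{\nu(f)}$ with $f\in R_m(X,\omega)\setminus\{0\}$. So its polytope is $\Delta-a$. Finally, a K-semistable toric $\Q$-Fano variety is K-polystable \cite{BB}.
\end{proof}

\begin{example}
Let $X:=\{x_1x_2=z_1^2(z_0^2+z_1^2)\}\subset\pr(1,1,2,2)$. This is a quartic del Pezzo surface with three nodes. On the blowup of the node in the chart $z_0=1$, take the coordinates $y_1=z_1/x_2$ and $y_2=x_2$, and the flag $\{y_1=0\}\supset\{y_1=y_2=0\}$. Here $a=(1,1)$. The anticanonical sections $z_0^2,x_1,z_1^2,x_2$ have the values $(0,0),(2,1),(2,2),(0,1)$. These span a parallelogram of area $2=(-K_X)^2/2$, which is therefore $\Delta$. Its center is $(1,1)$, so $X$ is K-semistable. The surface $X^{\mathrm{ps}}=\{x_1x_2=z_0^2z_1^2\}$ has four nodes, so $X$ is neither K-polystable nor toric.
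\end{example}

\section{On the range of the barycenters}\label{range_section}

We turn a boundary divisor on a projective space into a $\Q$-Fano variety without boundary. The case $r=2$ below is related to the conic bundles studied in \cite{CD}.

Fix integers $d\geq k\geq1$ and $r\geq2$, and put
\[
\theta:=\frac{d+1}{d+r}.
\]
Let $z_0,\dots,z_d$ be homogeneous coordinates on $\pr^d$. Let $\nu$ be the valuation of the flag $\{z_1=\dots=z_i=0\}_{i\leq k}$.

\begin{proposition}\label{model_prop}
Let $\Theta\sim_\Q-K_{\pr^d}$ be an effective $\Q$-divisor such that $(\pr^d,\Theta)$ is klt. Take $N\in\Z_{>0}$ such that $N\Theta$ is the divisor of a form $f$ and $e:=N(d+1)/r$ is an integer. Then
\[
X:=\{x_1\cdots x_r=f(z_0,\dots,z_d)\}\subset\pr(1^{d+1},e^r)
\]
is a K-polystable $\Q$-Fano variety of dimension $d+r-1$. It has an admissible flag with
\[
(b_1,\dots,b_k)=\theta\,\one+(1-\theta)\,\nu(\Theta).
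\]
\end{proposition}

\begin{proof}
Let $T:=\{(t_1,\dots,t_r)\in\G_m^r\mid\prod t_j=1\}$ act on the variables $x_j$. We first consider any affine hypersurface $V=\{x_1\cdots x_r=g(z)\}\subset\A^r\times\A^l$ with $g\neq0$. It is smooth in codimension one, hence normal. Its canonical sheaf is generated by $\dlog x_2\wedge\dots\wedge\dlog x_r\wedge dz$. A $T$-invariant divisorial valuation $v$ centered on $V$ is a monomial extension of its restriction $w$ to $\C(z)$. This restriction is nontrivial, since otherwise $v(g)=0$ and all $v(x_j)$ vanish. The form of the generator gives
\begin{equation}\label{A_eq}
A_V(v)=A_{\A^l}(w)>0.
\end{equation}
An equivariant log resolution now shows that $V$ is klt.

This applies to the affine cone over $X$. The grading action on the cone is free outside $\{z=0\}$, which has codimension $d+1\geq2$. Hence $X$ is a $\Q$-Fano variety with $-K_X\sim\sO_X(d+1)$, and
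\begin{equation}\label{dec_eq}
R_m=\bigoplus_{\gamma\in\Z^r_{\geq0},\ \min_j\gamma_j=0}x^\gamma\cdot H^0\bigl(\pr^d,\sO((d+1)m-e|\gamma|)\bigr).
\end{equation}
Consider the monomials $x^\gamma z^\kappa$ in \eqref{dec_eq}. For each $j$, those with $\gamma_j=0$ are the lattice points of a simplex with $d+r$ vertices. These $r$ simplices overlap in lower dimension. In the limit, each variable occurring in a simplex carries on average the fraction $1/(d+r)$ of the degree. Together with the symmetry in the $x_j$, this gives the following limits of the means over all the monomials:
\begin{equation}\label{mean_eq}
\frac{\kappa_i}{m}\to\theta,\qquad\frac{\gamma_j}{m}\to\frac{(1-\theta)(d+1)}{re}=\frac{1-\theta}{N}.
\end{equation}

\emph{The barycenter.} The open set $\{z_0x_2\cdots x_r\neq0\}$ of $X$ is isomorphic to $\A^d\times\G_m^{r-1}$. Take the admissible flag obtained by imposing $z_1=0,\dots,z_d=0$, $x_2=1,\dots,x_r=1$ successively and taking closures. On this open set,
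\[
x^\gamma z^\kappa=f^{\gamma_1}z^\kappa\prod_{j\geq2}x_j^{\gamma_j-\gamma_1}.
\]
Distinct $\gamma$ give distinct Laurent monomials in $x_2,\dots,x_r$. So the monomial basis is compatible with the filtration by $(\nu_1,\dots,\nu_k)$. The value of $x^\gamma z^\kappa$ is $\gamma_1N\nu(\Theta)+(\kappa_1,\dots,\kappa_k)$. The formula for $(b_1,\dots,b_k)$ follows from (O1) and \eqref{mean_eq}.

\emph{K-polystability.} The reductive group $T\rtimes\mathfrak S_r$ acts on $X$. Let $v$ be an invariant divisorial valuation, and let $w$ be its restriction to $\C(X)^T=\C(\pr^d)$. Dehomogenize by a coordinate $z_i$ which does not vanish identically on the center of $w$. By symmetry, $v(x_j)=w(f)/r\geq0$ for all $j$. So $v$ is centered on the chart $z_i=1$, and \eqref{A_eq} gives $A_X(v)=A_{\pr^d}(w)$. The decomposition \eqref{dec_eq} is compatible with $v$. Choose on each summand a basis compatible with $w$. Then \eqref{mean_eq} gives
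\[
S_X(v)=(1-\theta)\,w(\Theta)+\theta\,S_{\pr^d}(w).
\]
Since $(\pr^d,\Theta)$ is klt and $\pr^d$ is K-semistable,
\[
\beta(v)=(1-\theta)\bigl(A_{\pr^d}(w)-w(\Theta)\bigr)+\theta\bigl(A_{\pr^d}(w)-S_{\pr^d}(w)\bigr)>0.
\]
We conclude by Theorem \ref{known_thm} (5).
\end{proof}

\begin{lemma}\label{boundary_lem}
Let $c\in\Q_{>0}^k$ satisfy $c_1<1$ and $\sum_ic_i<d+1$. Then there is an effective $\Theta\sim_\Q-K_{\pr^d}$ such that $(\pr^d,\Theta)$ is klt and $\nu(\Theta)=c$.
\end{lemma}

\begin{proof}
Put $H:=\{z_1=0\}$. If $k=1$, let $\Theta_0:=c_1H$. If $k\geq2$, choose $q\in\Z_{>0}$ with $qc\in\Z^k$ and $c_1+1/q<1$. Consider the linear system spanned by $z_2^{qc_2}\cdots z_k^{qc_k}$ and all multiples of $z_1$ of the same degree. Let $B$ be a general member, and put $\Theta_0:=c_1H+B/q$. The base ideal of the system contains the ideal of $H$, and $(\pr^d,(c_1+1/q)H)$ is klt. So $(\pr^d,\Theta_0)$ is klt by Bertini's theorem. Moreover, $\nu(B)=(0,qc_2,\dots,qc_k)$.

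In both cases $\nu(\Theta_0)=c$ and $\deg\Theta_0=\sum_ic_i<d+1$. We obtain $\Theta$ by adding a small multiple of a general hypersurface of high degree.
\end{proof}

\begin{thm}\label{range_thm}
Let $b\in\Q_{>0}^k$ satisfy $b\lex\one$. Then there are a K-polystable $\Q$-Fano variety $X$ and an admissible flag on $X$ such that the barycenter of $\Delta(-K_X)$ begins with $b$. If $b$ lies in a suitable neighborhood of $\one$, depending only on $k$, then one can take $\dim X=k+1$.
\end{thm}

\begin{proof}
Assume first that $b_1<1$. Suppose that $d$ and $r$ satisfy
\begin{equation}\label{cond_eq}
b_i>\theta\quad(1\leq i\leq k),\qquad\sum_{i=1}^k(b_i-\theta)<(d+1)(1-\theta).
\end{equation}
Then Lemma \ref{boundary_lem} applies to $c:=(b-\theta\one)/(1-\theta)$, and Proposition \ref{model_prop} gives the required $X$. To achieve \eqref{cond_eq}, take $d\geq k$ with $d+1>2\sum_ib_i$. Then take $r$ so large that $\theta<\min\{1/2,b_1,\dots,b_k\}$.

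For $d=k$ and $r=2$ the dimension is $k+1$, and \eqref{cond_eq} reads
\[
b_i>\frac{k+1}{k+2},\qquad\sum_{i=1}^k(b_i-1)<\frac1{k+2}.
\]
This holds in a neighborhood of $\one$.

If $b=\one$, take $\pr^{k+1}$ with a linear flag. In the remaining case $b=(1,\dots,1,b')$, with $j\geq1$ leading ones and $b'_1<1$. Let $X'$ realize $b'$. The product $\pr^j\times X'$ is K-polystable \cite{Zhu20}. Take the pullback of a linear flag of $\pr^j$, followed by the flag of $X'$ in the last fiber. The Okounkov body is the product of the two Okounkov bodies, so its barycenter begins with $b$. If $\dim X'=k-j+1$, then the product has dimension $k+1$.
\end{proof}

Finally, we show that Theorem \ref{range_thm} becomes false if one requires $\dim X=k$. For smooth $X$, the first step of the proof is also a consequence of \cite[Theorem B]{HTW}.

\begin{proposition}\label{whole_prop}
Let $n\geq2$ and $n/(n+1)<s<1$. There is no $\Q$-Fano variety $X$ of dimension $n$ with an admissible flag such that $\Delta(-K_X)$ has barycenter $s\cdot(1,2,1,\dots,1)$.
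\end{proposition}

\begin{proof}
Let $\alpha$ be an integral interior point of $\Delta$, so that $\alpha\in\Z_{>0}^n$. By Lemma \ref{interior_lem} there is $D\geq0$ with $\nu(D)=\alpha$ and $L-D$ ample. Define $E$, $M$ and $\tilde D$ as in the proof of Proposition \ref{inv_prop}. The divisors $E$ and $K_{Y/X}$ miss the point $Z_n$, so $\nu(E)=0$ and $\nu(\tilde D)=\alpha$. Starting from the point, we apply Lemma \ref{lift_lem} $n$ times. We get $\Gamma\in|E|=\{E\}$ with $\nu(\Gamma)=\alpha-\one$. Hence $\alpha=\one$.

Let $b$ be the barycenter. Since $0\in\Delta$ and $-(\Delta-b)\subset n(\Delta-b)$, we have $\frac{n+1}{n}b\in\Delta$. So $b/s$ is an interior point of $\Delta$, and it cannot be $(1,2,1,\dots,1)$.
\end{proof}

\end{document}
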